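\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\pd}{\partial}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
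\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Krall's problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orthogonal polynomials in $d\geq2$ variables which are eigenfunctions of a partial differential operator of arbitrary order, with eigenvalues depending only on the total degree $n$. We prove that there is then always such an operator with eigenvalues $n(n+\gamma)$, which is false in one variable. For positive measures with compact support this operator has order two and generates all the others. In the plane, the only such measures are therefore the classical weights on ellipses and triangles. Compactness is essential: we construct positive weights for which the minimal order is $4,8,\dots,2^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

By a theorem of Bochner \cite{B}, the classical orthogonal polynomials are the only ones which are eigenfunctions of a second-order differential operator. Krall \cite{Kr} asked in 1938 what happens when the order is arbitrary. In one variable the answer is now known. New families are obtained from the Laguerre and Jacobi polynomials by Darboux transformations \cite{GHH,GY}. Kwon and Lee \cite{KL} found all positive solutions with compact support, and Castillo and Shapiro \cite{CS} have recently completed the classification.

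In several variables the orthogonal polynomials of total degree $n$ form a space $V_n$, and the problem is to decide when a partial differential operator acts on every $V_n$ as a scalar. Krall and Sheffer \cite{KS} solved it for operators of order two in the plane; see \cite{X} for recent work in more variables. In higher order, two constructions on the unit ball come close to a solution. Iliev \cite{I} obtained large commutative algebras of operators whose eigenvalues depend only on $n$, but already in the simplest case his inner product contains the spherical Laplacian. Mart\'{\i}nez and Pi\~nar \cite{MP} started from a measure and found an operator of order four, but its eigenvalues depend on a second index. We know of no earlier result on the general problem beyond order two.

Here we treat all orders and all dimensions $d\geq2$. Our main result, Theorem~\ref{th4.1}, says that if a quasi-definite moment functional admits a nonscalar operator of this kind, then it admits one with the classical eigenvalues $n(n+\gamma)$. For positive measures with compact support we deduce that this operator has order two and generates the whole algebra (Theorem~\ref{th5.1}). Thus the Krall-Jacobi polynomials have no multivariate counterpart among such measures, and in the plane only the classical weights on ellipses and triangles remain. On unbounded domains higher orders do occur, by a mechanism which has no analog in one variable. We give positive weights of minimal order $4,8,\dots,2^d$, and functionals in two variables of every even minimal order. We do not obtain a complete list of the noncompact solutions.

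The proof starts, as in the bispectral problem \cite{DG,GH,CS}, from the rationality of the recurrence coefficients and from the vanishing of an iterated commutator. In one variable the Darboux transformation gives these coefficients poles at the zeros of a tau function. The new point is that for $d\geq2$ the recurrence operators must commute with each other, and this allows only the poles which are already present for the Jacobi polynomials. We then show that this restriction forces the operator with quadratic eigenvalues to have finite order.

Section~\ref{se2} realizes the recurrence operators in a skew field of formal series, and Section~\ref{se3} locates their poles. The main theorem is proved in Section~\ref{se4} and applied to compactly supported measures in Section~\ref{se5}. The last section contains the examples.

\section{Orthogonal polynomials and recurrence operators}\label{se2}

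\subsection{Notations}
Let $d\geq2$, let $\cP=\Cset[x_1,\dots,x_d]$, and let $\cP_n$ be the space of polynomials of total degree at most $n$. We fix a linear functional $u$ on $\cP$ which is \emph{quasi-definite}, i.e. the bilinear form $u(fg)$ is nondegenerate on every $\cP_n$. If $V_n$ is the orthogonal complement of $\cP_{n-1}$ in $\cP_n$, then $\cP=\bigoplus V_n$ and
\begin{equation}\label{2.1}
x_iV_n\subset V_{n+1}+V_n+V_{n-1}.
\end{equation}
We denote by $N$ the operator on $\cP$ which is equal to $n$ on $V_n$.

Let $\fW$ be the algebra of differential operators with coefficients in $\cP$, and let $E=\sum x_i\pd_{x_i}$. An element $Z$ is \emph{homogeneous of degree} $j$ if $[E,Z]=jZ$. In this case $Zf(E)=f(E-j)Z$. Our object of study is the commutative algebra
$$\cD(u)=\{D\in\fW: D\text{ acts as a scalar on every }V_n\}.$$
An operator $D\in\cD(u)$ has no components of positive degree. Applying its component of degree zero to $x_1^n$, we see that its eigenvalue on $V_n$ is a polynomial $\la(n)$. Thus
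$$D=\la(N)=\la(E)+D_{-1}+D_{-2}+\cdots,\qquad \deg D_{-i}=-i.$$
Until the end of Section~\ref{se4} we assume that $\cD(u)\neq\Cset$, and we fix such a $D$ with $\la$ nonconstant.

\subsection{Formal series}
Put $T=x_1$, and for $j=2,\dots,d$ put $y_j=x_j/x_1$ and $\pd_{y_j}=x_1\pd_{x_j}$. The elements $y_j,\pd_{y_j}$ generate a Weyl algebra $A$ which commutes with $T$ and $E$, and $\fW[x_1^{-1}]=A[E][T^{\pm1}]$. Let $F$ be the skew field of fractions of $A$. For a central variable $t$ we write $A(t)=A\otimes\Cset(t)$, we denote by $F(t)$ the skew field of fractions of $F[t]$, and we set $f^{\pm}(t)=f(t\pm1)$. Then $\fW$ is contained in the skew field
$$\Kset=\Big\{\sum_{j\leq j_0}f_j(E)T^j: f_j\in F(t)\Big\},\qquad Tf(E)=f^-(E)T.$$
Zeros and poles of $f\in F(t)$ at $s\in\Cset$ are defined by the expansion $f(s+\ep)\in F((\ep))$. A set $s+\Zset$ will be called a \emph{class}, and we order it by the real part.

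Call an operator $Z=\sum_{j\leq j_0}Z_j$ on $\cP$ \emph{rational} if each homogeneous component $Z_j$ agrees, on homogeneous polynomials of large degree, with $r_j(E)Y_j$ for some $r_j\in\Cset(t)$ and some $Y_j\in\fW$ of degree $j$. An element of $\fW$ which annihilates all homogeneous polynomials of large degree is zero. Hence $Z\mapsto\sum r_j(E)Y_j$ is a well defined homomorphism from the algebra of rational operators to $\Kset$. A rational operator with finitely many components is mapped to zero if and only if it has finite rank. We use the same letter for a rational operator and for its image.

Let $W$ be the operator which sends a homogeneous polynomial of degree $n$ to the element of $V_n$ with that leading part. Then $N=WEW^{-1}$ and $DW=W\la(E)$. For the components of $W$ and of $U=W^{-1}$ this gives $W_0=U_0=1$ and
\begin{equation}\label{2.2}
\begin{split}
W_{-j}\big(\la(E)-\la(E-j)\big)&=\sum_{i=1}^jD_{-i}W_{i-j},\\
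\big(\la(E)-\la(E+j)\big)U_{-j}&=\sum_{i=1}^jU_{i-j}D_{-i}.
\end{split}
\end{equation}
So $W$ and $W^{-1}$ are rational. In $\Kset$ we write
$$W=1+w(E)T^{-1}+w_2(E)T^{-2}+\cdots.$$
By \eqref{2.1}, the commuting \emph{recurrence operators} $X=W^{-1}x_1W$ and $X_j=W^{-1}x_jW$ have the form
\begin{equation}\label{2.3}
X=T+b(E)+c(E)T^{-1},\qquad X_j=y_jX+p_j(E)+k_j(E)T^{-1},
\end{equation}
with $b,c,p_j,k_j\in A(t)$. Comparing components we find
\begin{equation}\label{2.4}
b=w^--w,\qquad c=w_2^--w_2-wb^+,\qquad p_j=[y_j,w].
\end{equation}
Let $L\subset\Kset$ be the skew field generated by $X$ and $E$, and let $F_0=F\cap L$. Taking commutators with $E$, we see that the three components of $X$ belong to $L$.

\begin{Lemma}\label{le2.1}
{\rm(i)} There is a linear anti-involution $*$ of $L$ which fixes $X$ and $E$. We have $T^*=c(E)T^{-1}$, and in particular $c\neq0$.

{\rm(ii)} $F_0$ is the set of elements of $L$ which commute with $E$ and $T$. If $f\in A(t)$ and $f(E)\in L$, then $f\in F_0\otimes\Cset(t)$.
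\end{Lemma}

\begin{proof}
(i) A noncommutative polynomial in $X,E$ vanishes in $\Kset$ if and only if the same polynomial in $x_1,N$ has finite rank on $\cP$. Since $x_1$ and $N$ are symmetric with respect to $u$, this property is preserved when all words are reversed. This defines $*$ on the algebra generated by $X$ and $E$. The words of length at most $r$ have a common scalar denominator of degree $O(r^2)$, so this algebra has polynomial growth. It is therefore an Ore domain \cite[Chapter 4]{KrL}, and $*$ extends to $L$. Since $*$ changes the sign of the degree, it exchanges the extreme components of $X$.

(ii) The centralizer of $E$ in $\Kset$ is $F(E)$, and expanding at $t=\infty$ we see that $f=f^-$ only for $f\in F$. For the second claim we may assume that $f$ is a polynomial. Then $L$ contains $f^-(E)=Tf(E)T^{-1}$, hence all iterated differences of $f$, hence its leading coefficient. The claim follows by induction on the degree.
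\end{proof}

We call a polynomial $\ell\in\Cset[t]$ \emph{tame} if every homogeneous component of $W\ell(E)W^{-1}\in\Kset$ belongs to $\fW$. This is a property of the rational operator $\ell(N)$, so it does not depend on which variable is taken as $T$.

\section{Poles of the recurrence coefficients}\label{se3}

The goal of this section is the following statement.

\begin{Proposition}\label{pr3.1}
There is $t_*\in\Cset$ with the following properties.
\begin{itemize}
\item[(i)] The only possible pole of $w$ is a simple pole at $t_*-\frac12$.
\item[(ii)] Apart from a possible pole at $t_*-\frac12$, either $c$ has no poles, or it has exactly two, at $t_*-1$ and $t_*$, and they are simple.
\end{itemize}
For every $t_*$ with these properties the polynomial $(t-t_*)^2$ is tame.
\end{Proposition}

\subsection{The commutativity equations}
The order of operators in $A$ extends to a function $\ord$ on $F$. If $\ord f\leq r$, we denote by $\sigma_r(f)\in\Cset(y,\eta)$ the symbol of order $r$, which is homogeneous of degree $r$ in $\eta$. The order of a tuple is the largest order of its entries, and for elements of $A(t)$ we treat $t$ as a scalar. We write $f'$ for the tuple $([y_j,f])_{j=2}^d$, and for a tuple $g$ of order at most $r-1$ we put
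$$\langle g\rangle_r=-\sum_{j=2}^d\eta_j\,\sigma_{r-1}(g_j).$$
By Euler's identity,
\begin{equation}\label{3.1}
\langle f'\rangle_r=r\,\sigma_r(f)\quad\text{if }\ord f\leq r.
\end{equation}

Set $e=\ord c$. Then $e>0$. Indeed, $c(E)T^{-1}=r(E)Y$, where $r\in\Cset(t)$ and $0\neq Y\in\fW$ has degree $-1$. If $e=0$, the principal symbol of $Y$ in $\fW$ has the form $f(y)x_1^{-1}(x\cdot\xi)^i$. Since $d\geq2$, this is a polynomial only if $f(y)x_1^{-1}$ is a polynomial, which is impossible in degree $-1$.

Let $p=(p_j)=w'$ and $k=(k_j)$. Since $b'=p^--p$, the components of degrees $-2$, $0$ and $-1$ of the equations $[X_j,X]=0$ are
\begin{gather*}
(k+c')c^+=ck^+,\qquad k^--k-c'=p^-b-bp,\\
(k+c')b^+-bk+p^-c-cp^+=0.
\end{gather*}
In terms of the tuple $m=kc^{-1}$, whose entries lie in $F(t)$, they become
\begin{subequations}\label{3.2}
\begin{align}
cm^+-mc&=c',\label{3.2a}\\
m^-c^--cm^+=k^--k-c'&=p^-b-bp,\label{3.2b}\\
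(p^--bm)c&=c(p^+-m^+b^+).\label{3.2c}
\end{align}
\end{subequations}
We record three consequences.

First, let $\bar c_s\in A$ be the first nonzero Laurent coefficient of $c$ at $s$. By \eqref{3.2a}, $m$ has a pole at $s$ if and only if it has one at $s+1$. It has finitely many poles, so it has none, and
\begin{equation}\label{3.3}
\bar c_s\,m(s+1)-m(s)\,\bar c_s=\bar c_s'\quad\text{for all }s\in\Cset.
\end{equation}

Second, suppose that $w$ has poles in some class, and let $P$ be their largest order. For $s$ in this class let $r_s$ be the coefficient of $\ep^{-P}$ in $w(s+\ep)$, and let $\be_s=r_{s-1}-r_s$. Equation \eqref{3.2c} gives
$$\big(r'_{s-1}-\be_sm(s)\big)\bar c_s=\bar c_s\big(r'_{s+1}-m(s+1)\be_{s+1}\big).$$
Let $s_1$ and $s_2$ be the first and the last $s$ with $r_s\neq0$. Taking $s=s_1-1$ and $s=s_2+1$ we obtain
\begin{equation}\label{3.4}
m(s_1)=-r_{s_1}'r_{s_1}^{-1},\qquad m(s_2+1)=r_{s_2}^{-1}r_{s_2}'.
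\end{equation}

Third, equation \eqref{3.2b} shows the following.
\begin{itemize}
\item[(F)] If $s$ is the first pole of $c$ in its class and $p^-b-bp$ has no pole at $s$, then $cm^+$ has no pole at $s$. In particular $m(s+1)=0$.
\item[(L)] If $s$ is the last pole of $c$ in its class and $p^-b-bp$ has no pole at $s+1$, then $mc$ has no pole at $s$. In particular $m(s)=0$.
\end{itemize}
The next lemma shows that a single pole determines $\langle m\rangle_0$ everywhere.

\begin{Lemma}\label{le3.2}
Suppose that $w$ or $c$ has a pole. Then $\ord k\leq e-1$, and there is $t_*\in\Cset$ such that for every $s\in\Cset$ all coefficients of $m(s+\ep)$ have order at most $-1$ and
\begin{equation}\label{3.5}
\ord\bar c_s=e,\qquad\langle m(s+\ep)\rangle_0=e\,(s+\ep-t_*).
\end{equation}
\end{Lemma}

\begin{proof}
There is a point $s_0$ with $\ord m(s_0)\leq-1$ and $\langle m(s_0)\rangle_0\in\Zset$. This follows from \eqref{3.4} and \eqref{3.1} if $w$ has a pole, and from (F) otherwise. By \eqref{3.3} the inequality $\ord m(s)\leq-1$ spreads from any point to its whole class. Thus $k(s)=m(s)c(s)$ has order at most $e-1$ for infinitely many $s$, and $\ord k\leq e-1$.

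For all but finitely many $s\in\Cset$ we have $\ord c(s)=e$, and therefore $\ord m(s)\leq-1$. Hence the last inequality holds for all $s$. Put $\mu(s)=\langle m(s)\rangle_0$. Outside a finite set, $\mu$ agrees with the rational function $R(t)=\langle k\rangle_e/\sigma_e(c)$. From \eqref{3.3} and \eqref{3.1} we get
\begin{equation}\label{3.6}
\mu(s+1)-\mu(s)=\ord\bar c_s\leq e,
\end{equation}
with equality outside a finite set. So $R(t)-et$ does not depend on $t$. If we sum \eqref{3.6} over a long interval of a class, we see that equality holds for every $s$, and that $\mu(s)=R(s)$ for every $s$. Since $R(s_0)\in\Zset$, we have $R(t)=e(t-t_*)$ with $t_*\in\Cset$.

Finally, since $\ord\bar c_s=e$, all coefficients of $c(s+\ep)^{-1}$ have order at most $-e$, and its symbol is the inverse of the symbol of $c(s+\ep)$. This gives the statements about $m(s+\ep)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr3.1}}
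If $w$ and $c$ have no poles, every $t_*$ satisfies (i) and (ii). Otherwise we take $t_*$ from Lemma~\ref{le3.2}, and we note that $p^-b-bp$ has order at most $e-1$ by \eqref{3.2b}. In this proof we regard all coefficients as functions of $\theta=E-t_*$, so that we may put $t_*=0$.

\emph{The poles of $w$.} Consider a class in which $w$ has poles, with the notation of \eqref{3.4}, and let $\rho=\max_s\ord r_s$. From \eqref{3.4} and \eqref{3.5} we have
$$\ord r_{s_1}=-es_1,\qquad\ord r_{s_2}=e(s_2+1).$$
Hence $2\rho\geq e(s_2-s_1+1)>0$. The coefficient of $\ep^{-2P}$ in $p^-b-bp$ at $s$ satisfies
$$\langle r'_{s-1}\be_s-\be_sr'_s\rangle_{2\rho}=\rho\,\sigma_\rho(\be_s)^2,$$
and this is nonzero for some $s$. Therefore $2\rho\leq e$. It follows that $s_1=s_2=-\frac12$ and $\rho=e/2$.

It remains to exclude $P\geq2$. In that case the coefficient $\tilde r_s$ of $\ep^{1-P}$ in $w(s+\ep)$ vanishes for all but finitely many $s\in\frac12+\Zset$. Put
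$$\tilde\be_s=\tilde r_{s-1}-\tilde r_s,\qquad\tilde\rho=\max(\rho,\max_s\ord\tilde r_s),\qquad B_s=\sigma_{\tilde\rho}(\be_s)+\ep\,\sigma_{\tilde\rho}(\tilde\be_s).$$
We take the symbols of the first two Laurent coefficients in \eqref{3.2c}. By \eqref{3.5} the symbol of $c$ cancels, and we obtain
\begin{equation}\label{3.7}
\big(\tilde\rho-e(s+\ep)\big)B_s+\big(\tilde\rho+e(s+1+\ep)\big)B_{s+1}\equiv0\pmod{\ep^2}.
\end{equation}
Suppose that $\tilde\rho=\rho$. Then $B_{1/2}$ has the nonzero constant term $\sigma_\rho(r_{-1/2})$. For the last $s$ with $B_s\neq0$, equation \eqref{3.7} reads $(\frac12-s-\ep)B_s\equiv0$. This forces $s=\frac12$ and $\ep B_{1/2}\equiv0$, a contradiction.

Suppose that $\tilde\rho>\rho$. Applying $\langle\cdot\rangle_{\rho+\tilde\rho}$ to the coefficient of $\ep^{1-2P}$ in $p^-b-bp$ we find
$$(\rho+\tilde\rho)\,\sigma_\rho(\be_s)\,\sigma_{\tilde\rho}(\tilde\be_s)=0.$$
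Since $\be_{\pm1/2}=\pm r_{-1/2}$, we get $B_{\pm1/2}=0$. Using \eqref{3.7} upwards from $\frac12$ and downwards from $-\frac12$, we see that all $B_s$ vanish. Thus $\sigma_{\tilde\rho}(\tilde r_s)$ is independent of $s$, hence zero, contrary to the definition of $\tilde\rho$. This proves (i).

\emph{The poles of $c$.} By (i), $p^-b-bp$ has no poles other than $\pm\frac12$. By \eqref{3.5}, the tuple $m$ can vanish only at $0$, and only to first order. So (F) shows that the first pole of $c$ in a class is either $\pm\frac12$ or a simple pole at $-1$. Likewise, (L) shows that the last one is $-\frac32$, $-\frac12$, or a simple pole at $0$. This proves (ii).

\emph{Tameness.} From now on we use only (i) and (ii). Write
$$H=W\theta^2W^{-1}=\theta^2+\sum_{j\geq1}h_jT^{-j},\qquad g_j=\frac{h_j}{j(2\theta+j)},$$
so that $h_jT^{-j}=[g_jT^{-j},\theta^2]$. We show by induction that $h_j$ is a polynomial in $\theta$. From $HW=W\theta^2$ we find
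$$h_1=(2\theta+1)w,\qquad h_2=4(\theta+1)w_2-h_1w^+.$$
So $h_1$ is a polynomial by (i). For $j\geq2$ it is enough to prove that
\begin{equation}\label{3.8}
\begin{gathered}
\text{$g_j^--g_j$ has no poles outside $\{-\tfrac j2,\ \tfrac12-\tfrac j2,\ 1-\tfrac j2\}$,}\\
\text{and at most a simple pole at $-\tfrac j2$.}
\end{gathered}
\end{equation}
Indeed, if $s_1$ and $s_2$ are the first and the last pole of $g_j$ in a class, then $s_1$ and $s_2+1$ are poles of $g_j^--g_j$ of the same respective orders. So \eqref{3.8} leaves for $g_j$ only a simple pole at $-j/2$.

For $j=2$, formulas \eqref{2.4} give
$$g_2^--g_2=c+w^2-\frac{h_1^-w}{4\theta}-\frac{wh_1^+}{4(\theta+1)},$$
and \eqref{3.8} follows from (i) and (ii). For $j\geq3$ we use the cubic expression familiar from the theory of the classical polynomials \cite{GH},
$$\Phi(Y,Z)=\ad_Y^3Z-2\big(Y[Y,Z]+[Y,Z]Y\big)+[Y,Z].$$
A direct computation shows that for all $j$ and $f$
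\begin{equation}\label{3.9}
\Phi(\theta^2,fT^{1-j})=-j(j-1)(j-2)\,(2\theta+j)(2\theta+j-1)(2\theta+j-2)\,fT^{1-j}.
\end{equation}
Hence $\Phi(\theta^2,X)=0$, and conjugating by $W$ we get $\Phi(H,T)=0$. Consider the component of degree $1-j$ of this equation. The terms without $h_j$ are polynomial by induction. The terms containing $h_j$ add up to $-\Phi(\theta^2,[g_jT^{-j},T])$, as we see by taking the commutator of $g_jT^{-j}$ with the identity $\Phi(\theta^2,T)=0$. Since $[g_jT^{-j},T]=(g_j-g_j^-)T^{1-j}$, formula \eqref{3.9} gives \eqref{3.8}.

We have shown that each component $H_{-j}$ lies in $\fW[x_1^{-1}]$. It comes from a rational operator, so it maps homogeneous polynomials of large degree to polynomials. For large $i$ the operator $H_{-j}x_2^i$ therefore preserves $\cP$ and has polynomial coefficients. Thus the coefficients of $H_{-j}$ have no pole along $x_1=0$, and $H_{-j}\in\fW$. \qed

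\section{The commutative algebra $\cD(u)$}\label{se4}

\subsection{Statement of the main theorem}

\begin{Theorem}\label{th4.1}
Let $u$ be a quasi-definite functional in $d\geq2$ variables with $\cD(u)\neq\Cset$. Then there are $\gamma\in\Cset$ and a differential operator $H\in\fW$ such that
$$Hf=n(n+\gamma)f\quad\text{for all }f\in V_n\text{ and all }n\geq0.$$
\end{Theorem}

\begin{Corollary}\label{co4.2}
The order of $H$ is an even number $2h$, and every nonzero operator $\la(N)\in\cD(u)$ has order $h\deg\la$. If $h$ is odd, then $\cD(u)=\Cset[H]$.
\end{Corollary}

Proposition~\ref{pr3.1} provides a candidate for $H$ as an infinite series of differential operators. The remaining task is to show that such a series terminates.

\subsection{Auxiliary facts}
Let $\cC$ be the centralizer of $X$ in $L$, which is a skew field, and let
$$\cN=\{Z\in L:\ad_X^rZ=0\text{ for some }r\}.$$
Since $D$ is a differential operator, $\la(E)\in\cN$. Moreover $\la(E)\notin\cC$, because $[\la(E),T]\neq0$. So there is $Z\in\cN$ with $0\neq[Z,X]\in\cC$, and $\delta=[Z,X]^{-1}Z$ satisfies $[\delta,X]=1$. Then $[\delta,\cC]\subset\cC$, and induction on $r$ shows that $\cN$ is the skew polynomial ring $\cC[\delta]$. In particular, $\cN$ is a left and right principal ideal domain, and finitely generated torsion $\cN$-modules have finite dimension over $\cC$. Let $K\subset L$ be its skew field of fractions.

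\begin{Lemma}\label{le4.3}
We have $L=K+EK$. If $E\notin K$, then there is $t_0\in\Cset$ such that $\la$ is a polynomial in $(t-t_0)^2$, $(E-t_0)^2\in K$, and $(t-t_0)^2$ is tame.
\end{Lemma}

\begin{proof}
If $E\in K$, then $L=K$. Assume that $E\notin K$, and let $S$ be the set of pairs $(f,g)\in\Cset(t)^2$ with $Tf(E)+T^*g(E)\in K$. The element $[\la(E),X]$ shows that $(\la^+-\la,\la^--\la)\in S$. Multiplying by rational functions of $\la(E)$ on either side, we see that $S$ is a module over the $\Cset(\la)$-subalgebra $\cG\subset\Cset(t)^2$ generated by $(\la^+,\la^-)$.

Each of $\la^{\pm}$ generates $\Cset(t)$ over $\Cset(\la)$, because $\deg(\la^\pm-\la)=\deg\la-1$. If their minimal polynomials were different, we would have $\cG=S=\Cset(t)^2$. Then $T,TE\in K$ and $E\in K$. So there is an automorphism of $\Cset(t)$ which fixes $\la$ and sends $\la^+$ to $\la^-$. It has the form $t\mapsto\zeta t+a$, and
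$$\la(t-1)=\la(\zeta t+a+1)=\la(t+1/\zeta)$$
gives $\zeta=-1$. Put $t_0=a/2$ and $\theta=E-t_0$. Then $\la(E)$ is even in $\theta$, and $\cG$ is the field of all pairs $(f(\theta),f(-\theta))$. It contains $(\la^+-\la,\la^--\la)$, so $\cG\subset S$. Thus $K$ contains $T+T^*$, $(T-T^*)\theta$ and $(T+T^*)\theta^2$. Consequently it contains
$$\theta^2\qquad\text{and}\qquad\theta X\theta=X\theta^2+(T-T^*)\theta.$$

Let $K_0\subset K$ be the skew field generated by $X$, $\theta X\theta^{-1}$ and $\theta^2$. It is stable under conjugation by $\theta$. So $K_0\oplus\theta K_0$ is a domain of dimension two over $K_0$, hence a skew field, hence equal to $L$. This proves the first claim. It also shows that $L$ has an automorphism which fixes $X$ and sends $\theta$ to $-\theta$.

Composing this automorphism with $*$, we get an anti-automorphism which fixes $X$, sends $\theta$ to $-\theta$, and therefore preserves degrees. It fixes $T$, $b(E)$ and $c(E)T^{-1}$, and it preserves $F_0$. By Lemma~\ref{le2.1}(ii), the set of poles of $b$ is symmetric about $t_0$, and that of $c$ is symmetric about $t_0-\frac12$. If $w$ or $c$ has a pole, then (i) and (ii) of Proposition~\ref{pr3.1} force $t_*=t_0$. Otherwise we may choose $t_*=t_0$. In both cases $(t-t_0)^2$ is tame.
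\end{proof}

By a \emph{lattice} we mean a finitely generated right $\cN$-submodule of $L$ which is stable under left multiplication by $E$. Since $\la(E)\in\cN$, the module $\cE=\Cset[E]\,\cN$ is a lattice. Let $\cM$ be the union of all lattices. If $Z\in L$ is homogeneous and $M$ is a lattice, then $ZM$ is a lattice, so $Z\cM\subset\cM$.

For a lattice $M\supset\cE$, the quotient $M/\cE$ is a torsion module by Lemma~\ref{le4.3}. It is thus a finite-dimensional right vector space over $\cC$, on which $E$ acts linearly. For $s\in\Cset$ let $\cM_s$ be the union of the lattices $M\supset\cE$ such that $E-s$ is bijective on $M/\cE$. By Fitting's lemma, $\cM_s$ is a submodule, and $E-s$ is bijective on $\cM_s/\cE$ and locally nilpotent on $\cM/\cM_s$. Every lattice lies in $\cM_s$ for all but finitely many $s$. We denote by $\cO_s$ the ring of scalar rational functions of $E$ without a pole at $s$.

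\begin{Lemma}\label{le4.4}
Fix a class. For every $s$ in this class with sufficiently large real part,
$$F_0\,\cO_s\,T^{-j}X^i\subset\cM_s\quad\text{for all }i,j\geq0.$$
For every $s$ in this class with sufficiently negative real part, the same holds with $F_0^*$ and $T^*$ in place of $F_0$ and $T$.
\end{Lemma}

\begin{proof}
For $a\neq s$ the operator $E-a$ is injective on $\cM/\cM_s$, so $\cO_s\cM_s\subset\cM_s$. Next, let $Z\in L$ be homogeneous of degree $j$. We claim that
\begin{equation}\label{4.1}
Z\cM_s\subset\cM_{s+j}\quad\text{for all but finitely many }s.
\end{equation}
Indeed, $Z\cE\subset\cM_{s+j}$ for all but finitely many $s$. Take such an $s$ and a lattice $M\supset\cE$ with $E-s$ bijective on $M/\cE$. Then $M=(E-s)^iM+\cE$ for all $i$. So $ZM=(E-s-j)^iZM+Z\cE$, which lies in $\cM_{s+j}$ for large $i$.

Applying \eqref{4.1} to $T$ and $T^{-1}$, we see that if $s$ is far enough to the right in its class, then $\cM_s=T^{-j}\cM_{s+j}$ for all $j\geq0$. Since $X^i\in\cE$, this gives $T^{-j}X^i\in\cM_s$. An element of $F_0$ preserves $\cM_{s+j}$ for large $j$ by \eqref{4.1}, and it commutes with $T$, so it preserves $\cM_s$. The second statement follows in the same way, since $T^*$ has degree $-1$ and the elements of $F_0^*$ have degree zero and commute with $T^*$.
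\end{proof}

\begin{Lemma}\label{le4.5}
If $\ell$ is tame and $\ell(E)\in K$, then $\ell(E)\in\cN$.
\end{Lemma}

\begin{proof}
We shall find a common left denominator for the elements $Y_r=X^r\ell(E)$, $r\geq0$.

\emph{Step 1.} Write $X^r=\sum_{|j|\leq r}Z_j$ with $\deg Z_j=j$. For every $i\geq0$ we have
$$\sum_j\la(E-j)^iZ_j=X^r\la(E)^i\in\cN.$$
By Lagrange interpolation, $\pi_j(E)Z_j\in\cE$, where
$$\pi_j(t)=\prod_{|i|\leq r,\ i\neq j}\big(\la(t-j)-\la(t-i)\big).$$
At a given point at most $\deg\la$ of the factors vanish, so the roots of $\pi_j$ have multiplicity at most $(\deg\la)^2$. Let $q_r$ be the monic polynomial of least degree with $q_r(E)Y_r\in\cE$. Since $Y_r=\sum\ell(E-j)Z_j$, it divides the least common multiple of the $\pi_j$, and the same bound holds for its roots.

The case $r=1$ gives a polynomial $v\neq0$ such that each component of $X$ maps $\cE$ into $v(E)^{-1}\cE$. Since $\ell(E)\in\cE$, every $q_r$ divides a product of integer shifts of $v$. Thus the roots of all the $q_r$ lie in finitely many classes.

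\emph{Step 2.} Fix one of these classes. We show that $Y_r\in\cM_s$ for all $r$ when $s$ is far to the right or far to the left. Put $H=W\ell(E)W^{-1}$. Its coefficients are polynomials in $E$, since $\ell$ is tame. Eliminating components from the top, we can write
\begin{equation}\label{4.2}
Y_r=\sum_{i=0}^rf_i(E)X^i+\sum_{j=1}^rf_{-j}(E)T^{-j},
\end{equation}
where $f_i\in F_0\otimes\Cset(t)$ by Lemma~\ref{le2.1}(ii). Multiplication by $W^{-1}$ on the right gives
\begin{equation}\label{4.3}
W^{-1}T^rH=\sum_{i=0}^rf_i(E)\,W^{-1}T^i+\sum_{j=1}^rf_{-j}(E)\,T^{-j}W^{-1}.
\end{equation}
The function $|\la|$ is strictly monotone at both ends of the class. By \eqref{2.2}, the coefficients of $W^{-1}$, written to the left of the powers of $T$, have therefore no poles far to the right. The same is then true of $W^{-1}T^rH$, $W^{-1}T^i$ and $T^{-j}W^{-1}$, with a bound independent of $r,i,j$. The last two series have leading terms $T^i$ and $T^{-j}$. Comparing coefficients in \eqref{4.3} from the top, we see that no $f_i$ has a pole at such a point $s$. By \eqref{4.2} and Lemma~\ref{le4.4}, $Y_r\in\cM_s$.

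For $s$ far to the left we write all coefficients to the right of the powers of $T$. We have
$$\ell(E)X^r=\sum_{i=0}^rX^ig_i(E)+\sum_{j=1}^rT^{-j}g_{-j}(E)$$
with $g_i\in F_0\otimes\Cset(t)$, and multiplication by $W$ on the left gives
$$HT^rW=\sum_{i=0}^rT^iW\,g_i(E)+\sum_{j=1}^rWT^{-j}\,g_{-j}(E).$$
The first formula in \eqref{2.2} shows, as before, that no $g_i$ has a pole at $s$. Applying $*$ to the expansion of $\ell(E)X^r$ and using the second part of Lemma~\ref{le4.4}, we obtain $Y_r\in\cM_s$.

\emph{Step 3.} If $Y_r\in\cM_s$, then $q_r(s)\neq0$, because $E-s$ is injective on $\cM_s/\cE$. By the first two steps, all the $q_r$ divide one polynomial $q\neq0$. So $\sum_rY_r\cN$ is a submodule of $q(E)^{-1}\cE$ and is finitely generated. It is contained in $K$. Hence there is $0\neq Q\in\cN$ such that
$$QX^r\ell(E)\in\cN\quad\text{for all }r\geq0.$$
It follows that $(\ad_X^iQ)\,\ell(E)\in\cN$ for all $i$. The last nonzero $\ad_X^iQ$ lies in $\cC$ and is invertible in $\cN$. Thus $\ell(E)\in\cN$.
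\end{proof}

\subsection{Proof of the main theorem}
The constructions above can be carried out with any variable $x_i$ in the role of $T$. Let $K_i$ be the corresponding skew field $K$. There is a tame polynomial $\ell(t)=(t-t_0)^2$ with $\ell(E)\in K_i$ for every $i$. If $E\in K_i$ for every $i$, this follows from Proposition~\ref{pr3.1}. Otherwise it follows from Lemma~\ref{le4.3}, since $\la$ has at most one center of symmetry.

Let $H_{-j}\in\fW$ be the components of $W\ell(E)W^{-1}$. By Lemma~\ref{le4.5} there is $r$ such that $\ad_{x_i}^rH_{-j}=0$ for all $i$ and $j$. So the orders of the $H_{-j}$ are bounded. A nonzero element of $\fW$ of degree $-j$ has order at least $j$. Therefore $H=\sum_jH_{-j}$ is a finite sum and belongs to $\fW$.

It remains to check that $H=\ell(N)$ on all of $\cP$; compare \cite[Section 3.1]{CS} for the corresponding point in one variable. The operator $H$ commutes with $D$, and its component of top degree is $\ell(E)$. For large $n$ the space $V_n$ is a full eigenspace of $D$, so $H=\ell(n)$ on $V_n$. Hence the bilinear form
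$$\omega(f,g)=u\big((Hf)g\big)-u\big(f(Hg)\big)$$
vanishes whenever $f\in V_n$ and $n$ is large. This property is preserved by the operations which replace a form $\omega(f,g)$ by $\omega(x_if,g)-\omega(f,x_ig)$. Up to signs, these operations replace $H$ by $[H,x_i]$, so long products of them annihilate $\omega$.

If $\omega\neq0$, we thus arrive at a nonzero form $\omega_1$ with the same vanishing property and with $\omega_1(f,g)=\omega_1(fg,1)$. The functional $\omega_1(\cdot,1)$ vanishes on $V_n$ for large $n$, so $\omega_1(f,g)=u(\phi fg)$ for some $\phi\in\cP$. Taking $0\neq f\in V_n$ with $n$ large we get $\phi f=0$, a contradiction. Therefore $H$ is symmetric. It preserves every $\cP_n$, hence every $V_n$, and so $H=\ell(N)$. Subtracting $t_0^2$ we obtain the theorem with $\gamma=-2t_0$. \qed

\begin{proof}[Proof of Corollary~\ref{co4.2}]
Let $G\in\fW$ be symmetric of order $r$. For a suitable linear form $z$, the operator $\ad_z^rG$ is the multiplication by a nonzero polynomial. It is symmetric, and it is also $(-1)^r$ times its adjoint. So $r$ is even, and this applies to $H$.

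Now normalize $H=(N-t_0)^2$. An element of $\cD(u)$ can be written as $f(H)+G$, where $G=g(H)(N-t_0)\in\cD(u)$ and $f,g$ are polynomials. The first term has order $2h\deg f$. Since $G^2=g(H)^2H$, the second has order $h(2\deg g+1)$ if $g\neq0$. These two numbers are different, which gives the formula for the order. If $h$ is odd, the second number is odd, so $g=0$.
\end{proof}

\section{Measures with compact support}\label{se5}

Let $\mu$ be a finite positive measure with compact support $\Omega\subset\Rset^d$. The functional $u(f)=\int f\,d\mu$ is quasi-definite exactly when no nonzero polynomial vanishes on $\Omega$, and we assume this.

\begin{Theorem}\label{th5.1}
Let $d\geq2$, and suppose that a nonscalar partial differential operator of any order acts as a scalar on every space $V_n$ of $\mu$. Then $\cD(u)=\Cset[H]$, where $H$ has order two and eigenvalues $n(n+\gamma)$.
\end{Theorem}

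\begin{proof}
Let $H$ be given by Theorem~\ref{th4.1}, with order $r$ and principal symbol $\sigma(x,\xi)$. By Corollary~\ref{co4.2} it is enough to show that $r\leq2$. Choose $a\in\Omega$ and a real unit vector $\xi$ with $\sigma(a,\xi)\neq0$. For $0<\tau<1/\operatorname{diam}\Omega$ consider the polynomial
$$q(x)=1+\sqrt{-1}\,\tau\,\xi\cdot(x-a)-\tau^2\|x-a\|^2.$$
With $s=\tau^2\|x-a\|^2$ we have $|q|^2\leq1-s+s^2$. So $q(a)=1$ and $|q|<1$ at all other points of $\Omega$. Consequently the measures $|q|^{2n}\mu$, normalized to have mass one, converge weakly to the point mass at $a$. Uniformly on $\Omega$,
$$Hq^n=q^{n-r}\big(n^r\sigma(x,\nabla q)+O(n^{r-1})\big).$$
For the norms in $L^2(\mu)$ this gives
$$\|Hq^n\|=n^r\big(\tau^r|\sigma(a,\xi)|+o(1)\big)\|q^{n-r}\|.$$
On the other hand, $q^n\in\cP_{2n}$ and the spaces $V_j$ are orthogonal in $L^2(\mu)$. Hence $\|Hq^n\|\leq Cn^2\|q^n\|\leq Cn^2\|q^{n-r}\|$, and $r\leq2$.
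\end{proof}

By the classification of Krall and Sheffer \cite{KS}, see also \cite{KLL} and \cite[Chapter~2]{DX}, the positive solutions of order two in the plane are, up to an affine change of variables, the products of Hermite and Laguerre weights and the classical weights on the disk and on the triangle. Thus Theorem~\ref{th5.1} gives the following list in all orders.

\begin{Corollary}\label{co5.2}
For $d=2$ and $\mu$ as above, $\cD(u)\neq\Cset$ if and only if, up to an affine change of variables and a constant factor, $\mu$ has the density $(1-x_1^2-x_2^2)^{\al}$ on the unit disk, or the density $x_1^{\al_1}x_2^{\al_2}(1-x_1-x_2)^{\al_3}$ on the standard triangle, with all exponents greater than $-1$.
\end{Corollary}

\begin{Remark}\label{re5.3}
The fourth-order operator in \cite[Section 6]{I} has eigenvalues of degree four in $n$. Suppose that its polynomial eigenfunctions of degree $n$ spanned the space $V_n$ of some quasi-definite functional, for every $n$. Then Corollary~\ref{co4.2} would give an operator $H$ of order two. It would commute with the orthogonal group, so its radial part would be a second-order operator for Krall's nonclassical polynomials, contrary to Bochner's theorem. Thus the Sobolev inner product in \cite{I} cannot be replaced by any quasi-definite moment functional.
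\end{Remark}

\section{Explicit examples}\label{se6}

In this section we show that the operator $H$ in Theorem~\ref{th4.1} can have high order.

\subsection{Positive weights on cones}
Let $\nu$ be a positive measure on $\Rset^{d-1}$ with a quasi-definite moment functional, whose operator $N$ is a differential operator $\sum_{j\geq0}N_{-j}$ of order $r\geq2$. For $d=2$ we can take a Hermite or a Laguerre weight, with $r=2$. In the variables $(z,x)\in\Rset\times\Rset^{d-1}$ we have $E=z\pd_z+x\cdot\nabla_x$, and we define
$$\cL=\sum_{j\geq0}z^jN_{-j}(x,\pd_x),\qquad Z=z^{-1}(E-\cL)=\pd_z-\sum_{j\geq1}z^{j-1}N_{-j}(x,\pd_x).$$
Both operators have polynomial coefficients. For $\al,\be>-1$ consider the functionals
\begin{align*}
u_1(f)&=\int_0^\infty\!\!\int f(z,zv)\,d\nu(v)\,z^\al e^{-z}\,dz,\\
u_2(f)&=\int_0^1\!\!\int f(z,zv)\,d\nu(v)\,z^\al(1-z)^\be\,dz.
\end{align*}
Their orthogonal polynomials come from a construction of Koornwinder \cite{Ko}, and the planar case of $u_1$ with a Laguerre weight $\nu$ appears in \cite{FPP}. The equations below seem to be new.

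\begin{Theorem}\label{th6.1}
The operator
$$E-Z(E+\cL+\al)$$
acts as $n$ on the space $V_n$ of $u_1$. With $\gamma=\al+\be+1$, the operator
$$E(E+\gamma)-Z(E+\cL+\al)$$
acts as $n(n+\gamma)$ on the space $V_n$ of $u_2$. In both cases the minimal order of a nonscalar element of $\cD(u_i)$ is $2r$.
\end{Theorem}

\begin{proof}
The space $V_n$ is spanned by the polynomials $\phi(z)z^l\psi(x/z)$, $0\leq l\leq n$. Here $\psi$ is an orthogonal polynomial of degree $l$ for $\nu$, and $\phi$ is the orthogonal polynomial of degree $j=n-l$ for the weight $z^{\al+2l}e^{-z}$, respectively $z^{\al+2l}(1-z)^\be$. With $\vartheta=z\,d/dz$, the Laguerre and Jacobi equations are
\begin{align*}
\big[\vartheta-z^{-1}\vartheta(\vartheta+\al+2l)\big]\phi&=j\phi,\\
\big[\vartheta(\vartheta+\gamma+2l)-z^{-1}\vartheta(\vartheta+\al+2l)\big]\phi&=j(j+\gamma+2l)\phi.
\end{align*}
On the above polynomials $\cL$ acts as $l$, while $E$ acts as $\vartheta+l$ on the factor $\phi$. So $Z(E+\cL+\al)$ acts on $\phi$ as $z^{-1}\vartheta(\vartheta+\al+2l)$. Adding $l\phi$ to the first equation and $l(l+\gamma)\phi$ to the second, we get the stated eigenvalues.

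The operator $Z(E+\cL+\al)$ has degree $-1$ and order $2r$, and its principal symbol does not involve $\pd_z$. By Corollary~\ref{co4.2}, the order $2r$ is minimal for $u_1$, and it is minimal for $u_2$ unless the operator $N$ of $u_2$ lies in $\fW$. In that case the component of degree $-1$ of $N(N+\gamma)$ would have the left factor $2E+\gamma+1$ in $\fW$. Its principal symbol would then involve $\pd_z$.
\end{proof}

For instance, the orthogonal polynomials of degree $n$ for the weight
$$z^{\al-1}\exp\Big(-z-\frac{x^2}{2z^2}\Big),\qquad z>0,\quad x\in\Rset,$$
satisfy the equation
$$\big[z\pd_z+x\pd_x-(\pd_z+z\pd_x^2)(z\pd_z+2x\pd_x-z^2\pd_x^2+\al)\big]f=nf,$$
and no such equation of lower order. The passage from $\nu$ to $u_1$ can be iterated, and for a product of measures the operators $N$ add. Taking products with Hermite weights, we obtain positive weights on $\Rset^d$ of each of the minimal orders $4,8,\dots,2^d$.

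\subsection{Functionals of every even order in the plane}
Let $r\geq4$ be even and put
$$u(f)=\big(e^{\pd_{x_1}\pd_{x_2}+\pd_{x_1}^r}f\big)(0).$$
The moment $u(x_1^ix_2^j)$ vanishes for $i<j$, and for $i=j$ it is not affected by the term $\pd_{x_1}^r$. If we group the monomials according to $i-j$, the Gram matrices are therefore block triangular, with the same diagonal blocks as for a nondegenerate complex Gaussian functional. So $u$ is quasi-definite.

The adjoints of $\pd_{x_1}$ and $\pd_{x_2}$ with respect to $u$ are $a=x_2-\pd_{x_1}$ and $x_1-rx_2^{r-1}-\pd_{x_2}$. Hence the adjoint of $G=E-2\pd_{x_1}\pd_{x_2}$ is
$$G+r(a+\pd_{x_1})^{r-1}(a-\pd_{x_1})=G+\sum_{i=0}^r(2i-r)\binom ri a^i\pd_{x_1}^{r-i}.$$
Since $a$ and $\pd_{x_1}$ commute, it follows that
$$G+\sum_{0\leq i<r/2}(2i-r)\binom ri(x_2-\pd_{x_1})^i\pd_{x_1}^{r-i}$$
is symmetric. It differs from $E$ by terms of negative degree, so it equals $N$. The coefficient of $\pd_{x_1}^r$ is $2(-1)^{r/2}\binom{r-2}{r/2-1}\neq0$. Thus $\cD(u)=\Cset[N]$, and the minimal order is $r$.

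Two questions are left open. The first is whether $\cD(u)$ can lie strictly between $\Cset[H]$ and $\Cset[N]$; by Corollary~\ref{co4.2}, the order of $H$ would have to be divisible by four. The second is to list all positive solutions with unbounded support, for which Theorem~\ref{th4.1} fixes the eigenvalues in advance.

\end{document}
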